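\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathrsfs}

\newtheorem{theo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{coro}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[subsection]{Definition}
\newtheorem{rema}[subsection]{Remark}
\newtheorem{exem}[subsection]{Example}

\newcommand{\Burn}{\mathbf{Burn}}
\newcommand{\T}{\mathbf T}
\newcommand{\Z}{\mathbf Z}
\newcommand{\A}{\mathbf A}
\newcommand{\PP}{\mathbf P}
\newcommand{\gm}{\mathbf G_{\mathrm m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\title[Residues in Burnside rings]{Residues in Burnside rings without weak factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chambert-Loir, Kontsevich and Tschinkel constructed a residue homomorphism on the Burnside ring of logarithmic volume forms by means of the weak factorization theorem. We give a short proof of its existence that uses only resolution of singularities, a monomial change of coordinates and a geometric series. We also show that strata with zero residue must be omitted from the defining formula.
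\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Many birational invariants are alternating sums over the strata of a divisor with normal crossings. The work lies in showing that the sum does not depend on the model. This note concerns one such sum, the residue of a logarithmic volume form, introduced by Chambert-Loir, Kontsevich and Tschinkel~\cite{CKT}.

Fix a field~$k$ of characteristic zero. The group $\Burn_n(k)$ has a basis formed by the birational classes $[X,\omega]$ of $n$-dimensional $k$-varieties with a logarithmic volume form. Products make $\bigoplus_n\Burn_n(k)$ a ring, in which we put $\T=[\PP^1,\dd t/t]$. Suppose that $X$ is smooth and proper and that the polar divisor $\sum_{\alpha\in\mathscr A}D_\alpha$ of~$\omega$ has strict normal crossings. Write $\omega_A$ for the iterated residue of~$\omega$ on $D_A=\bigcap_{\alpha\in A}D_\alpha$. The main theorem of~\cite{CKT}, theorem~4.7 there, says that
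\begin{equation}\label{eq.main}
\partial[X,\omega]=\sum_{\emptyset\neq A\subset\mathscr A}(-1)^{|A|-1}\,[D_A,\omega_A]\cdot\T^{|A|-1}
\end{equation}
depends only on $[X,\omega]$, and so defines a homomorphism
\[ \partial\colon\Burn_n(k)\to\Burn_{n-1}(k). \]

The proof in~\cite{CKT} connects two models by blow-ups and blow-downs, using the weak factorization theorem~\cite{AKMW}, and then follows the strata through each kind of blow-up. The same theorem underlies the specialization of birational types~\cite{KT}, the recent version for pluriforms~\cite{Ser}, and the invariance of dual complexes in \cite[proposition~11]{dFKX}.

Our proof, given in theorem~\ref{theo.main}, does not factor birational maps. Consider the divisorial valuations~$v$ at which $\omega$ has a pole. Each has a residue $[v]\in\Burn_{n-1}(k)$, and neither the valuations nor their residues refer to a model. In section~\ref{sec.val} we list them by a computation in coordinates. In section~\ref{sec.res} we deduce that, for an auxiliary divisor~$H$, the series
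\[ \sum_v\sum_{m\geq1}[v]\,s^{m\,v(H)} \]
is rational, and that its value at $s=\infty$ is the opposite of~\eqref{eq.main}. The series does not change when $H$ is pulled back to a higher model, and the theorem follows. The only deep input is Hironaka's theorem, which is already needed to find a model on which \eqref{eq.main} can be written.

One point in the statement needs care. In~\cite{CKT}, a variety with the zero form is a nonzero generator, and \eqref{eq.main} runs over all strata. Read literally, that sum is not invariant; see example~\ref{exem.zero}. The components of~$D_A$ on which $\omega_A=0$ have to be omitted. There are none when the divisor of zeros and poles of~$\omega$ has strict normal crossings, and every nonzero form has such a model. The homomorphism we obtain is therefore that of~\cite{CKT}, between the same groups.

The two ingredients have a history. The valuations at which $\omega$ has a pole are log canonical places, and it is well known that on a log smooth model these are monomial; see~\cite[\S5]{JM}. We prove the version we need, together with the formula for their residues. Evaluating a zeta function at infinity to obtain an alternating sum is an idea of Denef and Loeser~\cite[\S4.1]{DL}, also used by Nicaise and Sebag~\cite[\S8]{NS}. The closest work is that of Biesbrouck, Budur, Nicaise and Veys~\cite[\S2]{BBNV} on the birational zeta function and nearby cycles of a divisor. They prove independence of the model by weak factorization, but they also write their series as a sum over valuations, and remark that its expression by strata can be recovered from the monomial description of these valuations. Proposition~\ref{prop.series} is the counterpart of that remark for volume forms. In their setting the divisor is part of the data; here it is auxiliary, and the passage to infinity serves to eliminate it.

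For completeness, section~\ref{sec.id} recovers the product formula for~$\partial$ and the relation $\partial\circ\partial=0$. Section~\ref{sec.spec} shows that our argument also gives the independence of models used for specialization in \cite[\S8]{CKT}. We do not revisit the multiplicativity of the specialization map, nor the invariant of birational maps of \cite[\S7]{CKT}.

\section{Logarithmic forms and valuations}\label{sec.val}

Varieties are integral, separated and of finite type over~$k$. We use Hironaka's theorem~\cite{Hir} in the following form: given a variety~$Y$ and a closed subset $W\subsetneq Y$, there is a proper birational morphism $Y'\to Y$ with $Y'$ smooth, such that the preimage of~$W$ is a divisor with strict normal crossings (snc).

Let $K/k$ be a finitely generated extension of transcendence degree~$n$, and let $\omega\in\Omega^n_{K/k}$. A \emph{model} is a variety with function field~$K$.

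\subsection{Divisorial valuations}
A \emph{divisorial valuation} is a valuation $v=\ord_E\colon K^\times\to\Z$, where $E$ is a prime divisor on a smooth model, not necessarily proper. Let $\mathscr O_v$ be its ring, $k(v)$ its residue field and $\pi$ a uniformizer. A bar denotes reduction to~$k(v)$.

If $\omega$ has at most a simple pole at~$v$, then $\omega=\eta\wedge\dlog\pi$ with $\eta\in\Omega^{n-1}_{\mathscr O_v/k}$. Its Poincar\'e residue $\rho_v(\omega)=\bar\eta\in\Omega^{n-1}_{k(v)/k}$ depends only on $\omega$ and~$v$, and vanishes exactly when $\omega$ is regular at~$v$. Writing $z\in K^\times$ as a unit times a power of~$\pi$, we get
\begin{equation}\label{eq.res}
\rho_v(\eta\wedge\dlog z)=v(z)\,\bar\eta\qquad\text{for all }\eta\in\Omega^{n-1}_{\mathscr O_v/k}.
\end{equation}
We call $v$ \emph{polar} if $\omega$ is not regular at~$v$.

\subsection{Good models and strata}\label{ss.charts}
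A \emph{good model} of $(K,\omega)$ is a smooth proper model~$X$ with a reduced snc divisor $D=\sum_{\alpha\in\mathscr A}D_\alpha$ such that $\omega\in H^0(X,\Omega^n_{X/k}(D))$. We allow $D$ to be larger than the polar divisor of~$\omega$. A \emph{stratum} is an irreducible component~$Z$ of some~$D_A$ with $A\neq\emptyset$. We write $r(Z)=|A|$ for its codimension.

Let $\xi$ be a point of~$D$, closed or not. Let $Z$ be the smallest stratum containing it, and put $r=r(Z)$. A \emph{chart} at~$\xi$ is an affine neighborhood~$U$ with \'etale coordinates $y_1,\dots,y_{n-r},x_1,\dots,x_r$, where the~$x_i$ are equations of the components of~$D$ through~$\xi$, such that
\[ D\cap U=\{x_1\cdots x_r=0\},\qquad Z\cap U=\{x_1=\dots=x_r=0\}. \]
Charts exist because $D$ is snc. With $\dd y=\dd y_1\wedge\dots\wedge\dd y_{n-r}$, we have
\[ \omega=f\,\dd y\wedge\dlog x_1\wedge\dots\wedge\dlog x_r,\qquad f\in\mathscr O(U). \]
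The iterated residue of~$\omega$ on~$Z$ is $\omega_Z=(f\,\dd y)|_Z$. It depends only on the order of the components containing~$Z$, and a transposition changes its sign. The other components of~$D$ cut out an snc divisor on~$Z$, which makes $Z$ a good model of $(k(Z),\omega_Z)$.

We call $Z$ \emph{active} if $\omega_Z\neq0$. In that case $\omega$ has a pole along every component of~$D$ containing~$Z$, since otherwise some~$x_i$ would divide~$f$.

\begin{prop}\label{prop.val}
Let $(X,D)$ be a good model of $(K,\omega)$.
\begin{enumerate}
\item The form $\omega$ has at most a simple pole at every divisorial valuation.
\item Polar valuations correspond bijectively to pairs $(Z,a)$, where $Z$ is an active stratum, of codimension~$r$, and $a\in\Z_{>0}^r$ is a primitive vector. The valuation~$v$ attached to $(Z,a)$ is centered at the generic point of~$Z$ and satisfies $v(x_i)=a_i$. Its residue field is a purely transcendental extension $k(Z)(z_1,\dots,z_{r-1})$, and
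\[ \rho_v(\omega)=\omega_Z\wedge\dlog z_1\wedge\dots\wedge\dlog z_{r-1}. \]
\end{enumerate}
\end{prop}

\begin{proof}
Take a chart~$U$ and a primitive vector $a\in\Z_{>0}^r$. Choose $(m_{ij})\in\mathrm{SL}_r(\Z)$ with last column~$a$, and define Laurent monomials $z_1,\dots,z_r$ in the~$x_i$ by $x_i=\prod_jz_j^{m_{ij}}$. Then
\[ \omega=f\,\dd y\wedge\dlog z_1\wedge\dots\wedge\dlog z_r. \]
Let $v$ be a divisorial valuation centered in~$U$ such that $(v(x_i))_i=ea$ for an integer $e\geq1$. Then $v(z_j)=0$ for $j<r$, and $v(z_r)=e$. Hence $\omega$ has at most a simple pole at~$v$, and \eqref{eq.res} gives
\begin{equation}\label{eq.key}
\rho_v(\omega)=e\,\bar f\,\dd\bar y\wedge\dlog\bar z_1\wedge\dots\wedge\dlog\bar z_{r-1}.
\end{equation}
As $X$ is proper, every divisorial valuation~$v$ has a center $\xi\in X$. If $\xi\notin D$, then $\omega$ is regular at~$v$. If $\xi\in D$, the above applies to any chart at~$\xi$, with $e$ the greatest common divisor of the~$v(x_i)$. This proves~(1).

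To construct the valuations in~(2), form the fiber product
\[ U_a=U\times_{\A^r}(\gm^{r-1}\times\A^1) \]
of $(x_1,\dots,x_r)\colon U\to\A^r$ and the monomial map $z\mapsto x$. It is affine, with \'etale coordinates $(y,z)$, and its dense open subset $\{z_r\neq0\}$ maps isomorphically onto $U\setminus D$. Thus $U_a$ is a smooth model. Since all the $a_i$ are positive, the divisor $\{z_r=0\}$ is
\[ E_a=(Z\cap U)\times\gm^{r-1}, \]
which is irreducible. The valuation $\ord_{E_a}$ is centered at the generic point of~$Z$ and takes the value~$a_i$ on~$x_i$. By~\eqref{eq.key} with $e=1$, its residue is the one stated. In particular, it is polar if and only if $Z$ is active.

Conversely, let $v$ be polar. Its center lies in~$D$; take any chart at this center and write $(v(x_i))_i=ea$ as above. The ring~$\mathscr O_v$ contains $\mathscr O(U)$ and $z_1^{\pm1},\dots,z_{r-1}^{\pm1},z_r$, and $v(z_r)>0$. So $v$ has a center $\xi'$ on~$U_a$, and $\xi'\in E_a$. The form~\eqref{eq.key} is nonzero and comes from $\Omega^{n-1}_{k(\xi')/k}$. In characteristic zero, this forces $k(\xi')$ to have transcendence degree at least $n-1$, so $\xi'$ is the generic point of~$E_a$. Now $\mathscr O_v$ dominates the discrete valuation ring $\mathscr O_{U_a,\xi'}$ of~$K$, hence equals it, and $v=\ord_{E_a}$. In particular, $v$ is centered at the generic point of an active stratum~$Z$. Since the chart at that point and the matrix were arbitrary, $v$ is determined by $(Z,a)$.
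\end{proof}

\subsection{Logarithmic forms}
We call $\omega$ \emph{logarithmic} if it has a good model. By proposition~\ref{prop.val}\,(1), its poles are then simple on every smooth model. In view of Hironaka's theorem, this agrees with the definition in \cite[\S2]{CKT}, which asks for simple poles on every smooth proper model where the polar divisor has normal crossings.

The components of a product of good models are good models, so external products of logarithmic forms are logarithmic. By proposition~\ref{prop.val}\,(2), so are residues at polar valuations.

\section{The residue homomorphism}\label{sec.res}

\subsection{Burnside rings}
Following \cite[\S3]{CKT}, let $\Burn_n(k)$ be the free abelian group on the isomorphism classes $[K,\omega]$ of pairs as above with $\omega$ logarithmic, and let $\Burn_{-1}(k)=0$. We also write $[X,\omega]$ for $[k(X),\omega]$, and we sum over the components if $X$ is a disjoint union of varieties. The rule $[X,\omega]\cdot[Y,\eta]=[X\times Y,\omega\wedge\eta]$ makes $\Burn(k)=\bigoplus_n\Burn_n(k)$ a graded ring.

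Put $\eps=[\Spec k,-1]$. Exchanging factors of dimensions $m$ and~$n$ multiplies a product by~$\eps^{mn}$. The substitution $t\mapsto1/t$ gives $\eps\T=\T$. Hence $\eps$ and $\T$ are central.

\begin{defi}
Let $(X,D)$ be a good model of $(K,\omega)$. For a stratum~$Z$, put $\langle Z\rangle=[Z,\omega_Z]$ if $Z$ is active, and $\langle Z\rangle=0$ otherwise. Set
\[ \rho(X,D,\omega)=\sum_Z\langle Z\rangle\cdot(-\T)^{r(Z)-1}\in\Burn_{n-1}(k). \]
\end{defi}

The sign of~$\omega_Z$ is ambiguous only when $r(Z)\geq2$, and it is then absorbed by~$\T$. For a polar valuation~$v$, put $[v]=[k(v),\rho_v(\omega)]$. If $v$ corresponds to $(Z,a)$, proposition~\ref{prop.val} says that
\begin{equation}\label{eq.class}
[v]=\langle Z\rangle\cdot\T^{r(Z)-1}.
\end{equation}
For $a=(1,\dots,1)$ this is the class of the exceptional divisor of the blow-up of~$Z$, which is how the terms of~\eqref{eq.main} are first defined in~\cite{CKT}.

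If $H$ is a divisor on~$X$, we write $v(H)$ for the value of~$v$ on a local equation of~$H$ at its center.

\begin{prop}\label{prop.series}
Let $(X,D)$ be a good model. Let $H=\sum_\alpha N_\alpha D_\alpha$ be an effective divisor such that $N_\alpha>0$ whenever $\omega$ has a pole along~$D_\alpha$. Then
\[ \zeta_H(s)=\sum_{v\ \mathrm{polar}}\ \sum_{m\geq1}[v]\,s^{m\,v(H)} \]
is a well-defined power series with coefficients in $\Burn_{n-1}(k)$. It is rational and regular at infinity, and $\zeta_H(\infty)=-\rho(X,D,\omega)$.
\end{prop}

The last sentence is meant coordinate by coordinate in the free abelian group $\Burn_{n-1}(k)$. Each coordinate is the expansion of a unique element of~$\mathbf Q(s)$, so $\zeta_H(\infty)$ depends only on the series.

\begin{proof}
Let $Z$ be an active stratum of codimension~$r$. The components of~$D$ containing it have positive multiplicities $N_1,\dots,N_r$ in~$H$, by~\S\ref{ss.charts}. If $v$ corresponds to $(Z,a)$, then $v(H)=\sum N_ia_i$. Every vector of~$\Z_{>0}^r$ is uniquely of the form~$ma$, with $m\geq1$ and $a$ primitive. By proposition~\ref{prop.val} and~\eqref{eq.class}, each power of~$s$ therefore occurs finitely often, and
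\[ \zeta_H(s)=\sum_{Z\ \mathrm{active}}\langle Z\rangle\cdot\T^{r(Z)-1}\prod_{D_\alpha\supset Z}\frac{s^{N_\alpha}}{1-s^{N_\alpha}}. \]
Each of the $r(Z)$ factors of the product takes the value~$-1$ at infinity.
\end{proof}

\begin{theo}\label{theo.main}
Let $\omega\in\Omega^n_{K/k}$ be logarithmic. The element $\rho(X,D,\omega)$ is the same for all good models $(X,D)$ of $(K,\omega)$. Hence there is a unique homomorphism
\[ \partial\colon\Burn_n(k)\to\Burn_{n-1}(k) \]
that is given by~\eqref{eq.main}, the strata with zero residue being omitted, on every smooth proper model with snc polar divisor.
\end{theo}

\begin{proof}
Let $(X_1,D_1)$ and $(X_2,D_2)$ be good models. Apply Hironaka's theorem to the closure of the graph of $X_1\dashrightarrow X_2$. We get a smooth proper model~$X'$ with birational morphisms $g_i\colon X'\to X_i$ such that $D'=g_1^{-1}(D_1)\cup g_2^{-1}(D_2)$ is snc. For each~$i$, the poles of~$\omega$ on~$X'$ lie in $g_i^{-1}(D_i)$, and they are simple by proposition~\ref{prop.val}\,(1). So $(X',D')$ is a good model, and proposition~\ref{prop.series} applies both to the divisor $D_i$ on~$X_i$ and to the divisor $g_i^*D_i$ on~$X'$.

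Since $v(D_i)=v(g_i^*D_i)$ for every~$v$, the two series are equal term by term. Their values at infinity give
\[ \rho(X_i,D_i,\omega)=\rho(X',D',\omega)\qquad(i=1,2). \]
This proves the first assertion. The second follows because $\Burn_n(k)$ is free on the classes $[K,\omega]$.
\end{proof}

\begin{rema}
The relative statement, \cite[proposition~4.6]{CKT}, comes with the same proof. The group $\Burn_{n-1}(X/k)$ is free on the classes of pairs $(L,\eta)$ equipped with a $k$-morphism $\Spec L\to X$. Equip $[v]$ with the canonical morphism $\Spec k(v)\to X$, and $Z\times\gm^{r-1}$ with its projection to~$Z$. The map $E_a\to U$ is this projection, so \eqref{eq.class} holds over~$X$, for the strata of any good model dominating~$X$. Consequently, for every birational morphism $g\colon X'\to X$ of good models,
\[ g_*\rho(X',D',\omega)=\rho(X,D,\omega)\quad\text{in }\Burn_{n-1}(X/k). \]
\end{rema}

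\begin{exem}\label{exem.zero}
Strata with zero residue cannot be kept in~\eqref{eq.main}. On $X=\PP^1\times\PP^1$, take
\[ \omega=\frac{x+y}{(1-x)(1-y)}\,\dlog x\wedge\dlog y. \]
It has simple poles along the six lines on which $x$ or $y$ equals $0$, $1$ or~$\infty$, and no other poles. The origin is a stratum with residue zero. Blow it up and put $y=xw$, so that
\[ \omega=\frac{1+w}{(1-x)(1-xw)}\,\dd x\wedge\dlog w. \]
The exceptional curve is not a pole; this possibility is overlooked in the second case of the proof of \cite[proposition~4.6]{CKT}. The new polar divisor is the strict transform of the old one. It has the same strata and residues, except that the origin has disappeared. The sums over \emph{all} strata thus differ by $[\Spec k,0]\cdot\T=[\PP^1,0]$, a basis element of $\Burn_1(k)$.
\end{exem}

\begin{rema}
If the divisor of zeros and poles of~$\omega$ has snc support, no stratum of the polar divisor lies in the divisor of zeros. All strata are then active, and \eqref{eq.main} holds with nothing omitted. On any smooth proper model with snc polar divisor, it holds with nothing omitted modulo the ideal spanned by the classes $[Y,0]$.
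\end{rema}

\section{Identities satisfied by the residue}\label{sec.id}

The following two results are theorems~4.10 and~5.1 of~\cite{CKT}, and the computations are in substance the ones given there. We repeat them to take vanishing residues into account.

As in~\cite[\S2]{LZ}, let $\Burn^{\neq0}(k)$ be the subring spanned by the classes with a nonzero form. It is a complement to the ideal spanned by the classes $[Y,0]$. The map~$\partial$ vanishes on that ideal and takes its values in $\Burn^{\neq0}(k)$.

\begin{theo}\label{theo.product}
For $a\in\Burn^{\neq0}_m(k)$ and $b\in\Burn^{\neq0}_n(k)$, one has
\[ \partial(ab)=\eps^n\,\partial(a)\,b+a\,\partial(b)-\T\,\partial(a)\,\partial(b). \]
\end{theo}

\begin{proof}
Let $a=[X,\omega]$ and $b=[Y,\eta]$, with good models $(X,D)$ and $(Y,E)$. We compute $\partial(ab)$ on $X\times Y$ with the divisor $D\times Y+X\times E$. Its strata are the components of
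\[ Z\times Y,\qquad X\times W,\qquad Z\times W, \]
where $Z$ is a stratum of~$D$ and $W$ a stratum of~$E$. The residues are $(-1)^{n\,r(Z)}\omega_Z\wedge\eta$, $\omega\wedge\eta_W$ and $\pm\omega_Z\wedge\eta_W$. Each vanishes on a component if and only if one of its factors is zero, and its sign matters only in codimension one. The first two families thus contribute $\eps^n\partial(a)b$ and $a\partial(b)$. The third contributes
\[ \sum_{Z,W}\langle Z\rangle\langle W\rangle(-\T)^{r(Z)+r(W)-1}=-\T\,\partial(a)\,\partial(b).\qedhere \]
\end{proof}

The residues of $\dd t/t$ at $0$ and $\infty$ give $\partial\T=1+\eps$. This shows that the restriction to nonzero forms is needed: for $a=[\Spec k,0]$ and $b=\T$, the two sides of the formula are $0$ and~$2a$. For $a\in\Burn^{\neq0}(k)$, the theorem gives
\begin{equation}\label{eq.aT}
\partial(a\T)=(1+\eps)a-\partial(a)\T.
\end{equation}

\begin{theo}\label{theo.square}
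One has $\partial\circ\partial=0$ on $\Burn(k)$.
\end{theo}

\begin{proof}
For $a\in\Burn^{\neq0}(k)$, induction on~$j$ using~\eqref{eq.aT} gives
\[ \partial\bigl(a(-\T)^j\bigr)=
\begin{cases}
\partial(a)\T^j&\text{for $j$ even,}\\
\partial(a)\T^j-(1+\eps)a\T^{j-1}&\text{for $j$ odd.}
\end{cases} \]
On a good model $(X,D)$, we therefore have
\[ \partial\partial[X,\omega]=\sum_Z\partial\langle Z\rangle\,\T^{r(Z)-1}-\sum_{r(W)\ \mathrm{even}}(1+\eps)\langle W\rangle\T^{r(W)-2}. \]
Theorem~\ref{theo.main} allows a boundary larger than the polar divisor, so $\partial\langle Z\rangle$ can be computed from all the strata $W\subsetneq Z$. This remains true if $Z$ is not active, for then no such $W$ is.

A stratum~$W$ of codimension $c\geq2$ lies in exactly $\binom cr$ strata of codimension~$r$. If $c=2$, its two iterated residues are opposite, so it contributes $(1+\eps)\langle W\rangle$ to the first sum. If $c\geq3$, the factor $\T^{c-2}$ absorbs~$\eps$, and $W$ contributes
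\[ \sum_{r=1}^{c-1}\binom cr(-1)^{c-r-1}\langle W\rangle\T^{c-2}=\bigl(1+(-1)^c\bigr)\langle W\rangle\T^{c-2}. \]
In both cases the second sum cancels this contribution.
\end{proof}

\section{Specialization}\label{sec.spec}

Let $C$ be a smooth curve over~$k$, let $o\in C(k)$, and let $t$ be a function on~$C$ with divisor~$o$. Let $L/k(C)$ be a finitely generated extension of transcendence degree~$n$. For $\omega\in\Omega^n_{L/k(C)}$, put $\tilde\omega=\omega\wedge\dlog t\in\Omega^{n+1}_{L/k}$.

\begin{prop}\label{prop.spec}
Consider the smooth models $\mathscr X$ of $L/k$ that are proper over~$C$ and carry a reduced snc divisor~$D$ with $\tilde\omega\in H^0(\mathscr X,\Omega^{n+1}_{\mathscr X/k}(D))$. The sum
\[ \sum_{Z\subset\mathscr X_o}\langle Z\rangle(-\T)^{r(Z)-1}\in\Burn_n(k), \]
taken over the strata in the fiber above~$o$, is the same for all of them.
\end{prop}

\begin{proof}
Properness over~$k$ served only to ensure that valuations have centers and that the forms~$\omega_Z$ are logarithmic. Here every valuation with a center on~$C$ has one on~$\mathscr X$, and the strata above~$o$ are proper over~$k$. The proof of proposition~\ref{prop.val} therefore shows that $\tilde\omega$ has at most simple poles on every smooth model over~$C$. It also shows that the polar valuations centered above~$o$ correspond to the pairs $(Z,a)$ with $Z\subset\mathscr X_o$ active. Restrict the series of proposition~\ref{prop.series} to these valuations; its value at infinity is the opposite of the displayed sum. We conclude as in theorem~\ref{theo.main}, since the closure of the graph is proper over both models.
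\end{proof}

\begin{coro}
Let $\mathscr X$ be a model of~$L$ that is smooth and proper over~$C$. Suppose that $\omega\in H^0(\mathscr X,\Omega^n_{\mathscr X/C}(\mathscr D))$ for a reduced relative snc divisor~$\mathscr D$, and that its restriction~$\omega_o$ is nonzero on each component of~$\mathscr X_o$. Then $[\mathscr X_o,\omega_o]$ depends only on $(L/k(C),\omega)$.
\end{coro}

\begin{proof}
Put $a=[\mathscr X_o,\omega_o]$ and $D=\mathscr X_o+\mathscr D$. The strata above~$o$ are the components of~$\mathscr X_o$ and the strata of $\mathscr D|_{\mathscr X_o}$, whose codimension increases by one in~$\mathscr X$. The sum in proposition~\ref{prop.spec} is thus $F(a)$, where $F=\mathrm{id}-\T\partial$ is the operator of \cite[\S6]{CKT}. By~\eqref{eq.aT} and theorem~\ref{theo.square}, we have $\partial F(a)=-\eps\,\partial(a)$. Hence $F(F(a))=F(a)+\T\partial(a)=a$, and $F(a)$ determines~$a$.
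\end{proof}

\end{document}
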